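\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\boldhead}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\fix}{Fix}

\title{A short proof of Mann's theorem on homomorphisms\\ between diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

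\begin{abstract}
Mann proved that for $r\geq 3$ and $p\geq 2$, every homomorphism $\Diff^r_c(M)\to\Diff^p_c(N)$ between diffeomorphism groups of 1-manifolds is topologically diagonal. We give a short proof, which also covers her statements on the smoothness of the conjugacy and on sources of higher dimension. It simplifies the later approach of Chen and Mann. The only substantial results quoted are simplicity and fragmentation; no theorem of one-dimensional dynamics is needed.
\end{abstract}

\section{Introduction}

Throughout, manifolds are smooth, connected, boundaryless and of positive dimension, and orders of differentiability are positive integers or $\infty$. We write $\Diff^r_c(M)$ for the group of $C^r$-diffeomorphisms of $M$ that are joined to the identity by a compactly supported isotopy. Our subject is the actions of this group on a 1-manifold $N$, with no continuity assumed in the group variable.

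\begin{example}
Choose finitely many disjoint bounded open intervals in $\R$, and identify each of them smoothly with $\R$. Letting $g\in\Diff^r_c(\R)$ act on all of the intervals at once gives a homomorphism $\Diff^r_c(\R)\to\Diff^r_c(\R)$.
\end{example}

Mann \cite{Mann} named the general form of this construction.

\begin{definition}\label{def}
A homomorphism $\Phi\colon\Diff^r_c(M)\to\Homeo(N)$ is \emph{topologically diagonal} if there is a (possibly empty) family of topological embeddings $f_i\colon M\to N$ with disjoint images such that each $\Phi(g)$ equals $f_igf_i^{-1}$ on $f_i(M)$ and is the identity off $\bigcup_i f_i(M)$. It is \emph{$C^p$-topologically diagonal} if the $f_i$ are $C^p$ embeddings.
\end{definition}

\noindent (The wording in \cite{Mann} includes a boundedness clause, which needs a small correction; see Section \ref{remarks}.)

Filipkiewicz \cite{Fi} showed that isomorphisms between diffeomorphism groups come from diffeomorphisms, and Ghys \cite{Gh} asked whether the diffeomorphism group of a manifold can act faithfully on a manifold of smaller dimension. For one-dimensional targets, Mann answered this question and found all the homomorphisms.

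\begin{theorem}[Mann, \cite{Mann}]\label{main}
Let $r\geq3$ and $p\geq2$, let $N$ be a 1-manifold, and let $\Phi\colon\Diff^r_c(M)\to\Diff^p_c(N)$ be a homomorphism.
\begin{enumerate}[a)]
\item If $\dim(M)=1$, then $\Phi$ is topologically diagonal, and it is $C^r$-topologically diagonal when $r=p$.
\item If $\Phi$ is injective, then $\dim(M)=1$.
\end{enumerate}
\end{theorem}

Her proof uses theorems of Kopell, H\"older, Szekeres, Denjoy and Takens. Matsumoto \cite{Mat} gave shorter arguments for the dimension statement and for $M=N=S^1$, but pointed out that they do not reach the case $M=\R$. Militon \cite{Mil} treated groups of homeomorphisms. Chen and Mann \cite{CM} then classified the actions of $\Diff^r_c(M)$ on $N$ by homeomorphisms. Theirs is the simplest proof of the topological classification that we know of, and the closest to ours. Another route to the case $M=\R$ goes through the theory of locally moving groups \cite{BMRT}.

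\boldhead{What we prove}
We deduce Theorem \ref{main} from the following statement, whose first assertion is the theorem of Chen and Mann.

\begin{theorem}\label{general}
Let $r\neq\dim(M)+1$, let $N$ be a 1-manifold, and let $\Phi\colon\Diff^r_c(M)\to\Homeo_+(N)$ be a nontrivial homomorphism. Then $\dim(M)=1$ and $\Phi$ is topologically diagonal. If $\Phi$ takes values in $\Diff^p(N)$, where $p\geq1$, then $\Phi$ is $C^p$-topologically diagonal.
\end{theorem}

The proof is built on one definition. To a point $\xi$ of any set on which $\Diff^r_c(M)$ acts we attach its \emph{locus}, the set of places in $M$ from which $\xi$ can be moved. In a countable set every locus is empty. In a 1-manifold every locus has at most one point. The map sending a point of $N$ to its locus is then the inverse of all the embeddings $f_i$ at once.

\boldhead{Comparison with earlier proofs}
From Chen and Mann we take the plan of first excluding actions on countable sets, and deducing minimality and then disjointness of supports. Proposition \ref{countable}, Corollary \ref{minimal} and, in different language, Proposition \ref{single} are statements of theirs. The proof here is simpler in four places.
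\begin{enumerate}
\item \emph{The conjugacy.} This is the main saving. In \cite{CM}, as in \cite{Mann,Mat,Mil}, one builds a map from $M$ to $N$. For this, \cite{CM} attaches two subsets of $N$ to each point of $M$ and proves that they are equal and nonempty. An extreme point is then selected locally, the selection is proved continuous, invariance of domain is applied, and the map is extended globally. Our map goes from $N$ to $M$. It involves no choices, and its existence and continuity follow at once from the definition. Only Lemma \ref{local} remains to be checked.
\item \emph{Countable sets.} The argument in \cite{CM} consists of two nested diagonal arguments over cosets, a commutator trick, and a transitivity argument with flows. We instead write down uncountably many points of one orbit.
\item \emph{Commuting subgroups.} H\"older's theorem, used in \cite{Mann,Mat,CM}, is not needed.
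\item \emph{Smoothness.} This is not treated in \cite{CM}. It rests on an adaptation of Takens' theorem \cite{Ta} in \cite{Mann}, and on Sternberg's linearization theorem in \cite{Mat}. We sum a telescoping series.
\end{enumerate}

Several smaller devices are borrowed. Infinite products over disjoint balls are used in \cite{CM}, following Rosendal \cite{Ro}. Contradictions from uncountably many disjoint arcs appear in \cite{Mil,CM}, and rotations are used to exclude covers of the circle in \cite{Mann,CM}. Equivariant maps from the target to the source occur in work on embeddings of other transformation groups \cite{MB,Gu}.

\boldhead{Outline}
Section \ref{sec:countable} defines the locus and treats countable sets. Section \ref{sec:comm} computes loci in a 1-manifold. Theorems \ref{general} and \ref{main} are proved in Section \ref{sec:proof}, and Section \ref{remarks} comments on the hypotheses.

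\section{Actions on countable sets}\label{sec:countable}

Fix $M$ of dimension $n$ and $r\neq n+1$, and put $G=\Diff^r_c(M)$. For an open set $U\subset M$, let $G_U$ be the subgroup of elements joined to the identity by an isotopy with compact support in $U$. A \emph{ball} is an open subset of $M$ that is $C^r$-diffeomorphic to $\R^n$. We quote two standard theorems, both of which are also used in \cite{Mann,Mat,CM}.

\begin{theorem}[\textbf{Simplicity}; Epstein, Mather, Thurston, \cite{Ep,Ma,Th}]\label{simple}
For $r\neq n+1$ the group $\Diff^r_c(\R^n)$ is simple. Thus $G_B$ is simple for every ball $B$.
\end{theorem}

\begin{theorem}[\textbf{Fragmentation}; see Chapter 2 of \cite{Ba}]
If an open set $U$ is a union of balls $B_\alpha$, then the subgroups $G_{B_\alpha}$ generate $G_U$.
\end{theorem}

We also use some elementary facts. The groups $G_U$ and $G_V$ commute when $U\cap V=\emptyset$, and $gG_Ug^{-1}=G_{g(U)}$. The orbits of $G_U$ in $U$ are the components of $U$, and the same holds for its subgroup of $C^\infty$ elements. Finally, by subdividing isotopies, $G_U$ is generated by its elements in any given $C^r$-neighborhood of the identity.

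\boldhead{The locus of a point}
Say that a subgroup \emph{moves} a point if at least one of its elements does.

\begin{definition}
Let $G$ act on a set $X$. The \emph{locus} of $\xi\in X$ is
$$L(\xi)=\{x\in M : G_B \text{ moves } \xi \text{ for every ball } B \text{ containing } x\}.$$
\end{definition}

\begin{observation}\label{obs}
We have $L(g\xi)=g(L(\xi))$ for all $g\in G$. For an open set $U\subset M$,
$$G_U \text{ moves } \xi \iff U\cap L(\xi)\neq\emptyset.$$
\end{observation}

\begin{proof}
The first assertion and the implication $\Leftarrow$ follow from the definition. If $U$ misses $L(\xi)$, then $U$ is a union of balls $B$ for which $G_B$ fixes $\xi$, and these groups generate $G_U$.
\end{proof}

\begin{proposition}\label{countable}
If $B$ is a ball, every action of $G_B$ on a countable set $X$ is trivial.
\end{proposition}

\begin{proof}
We may take $B=M=\R^n$. It suffices to show that every locus is countable. For then $\bigcup_{\xi\in X}L(\xi)$ is a countable $G$-invariant subset of $\R^n$, hence is empty, and Observation \ref{obs} says that $G$ moves no point.

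Suppose that $L(\xi)$ is uncountable. It then contains a convergent sequence of distinct points, so there are disjoint round balls $B_1,B_2,\dots$ with bounded union, each meeting $L(\xi)$. Let $H_i$ be the stabilizer of $\xi$ in $G_{B_i}$. This subgroup is proper because $B_i$ meets $L(\xi)$, and nontrivial because $G_{B_i}$ is uncountable while $X$ is countable. By simplicity it is not normal. Since $G_{B_i}$ is generated by elements close to the identity, we can choose $g_i\in G_{B_i}$ with
$$g_iH_ig_i^{-1}\neq H_i \qquad\text{and}\qquad \|g_i-\id\|_{C^{\min(i,r)}}<2^{-i}.$$

For a set $E$ of positive integers, put $g_E=\id+\sum_{i\in E}(g_i-\id)$. The sum is a compactly supported $C^r$ map of $C^1$ norm less than $1$. So the straight line from $\id$ to $g_E$ is an isotopy, and $g_E\in G$. On $B_i$, the map $g_E$ equals $g_i$ if $i\in E$ and the identity otherwise. Hence the stabilizer of $g_E\xi$ in $G_{B_i}$, which is $g_EH_ig_E^{-1}$, differs from $H_i$ exactly when $i\in E$. The point $g_E\xi$ therefore determines $E$. This is impossible, as $X$ is countable.
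\end{proof}

\section{Commuting subgroups acting on a 1-manifold}\label{sec:comm}

From now on $G$ acts on $N=\R$ or $S^1$ through a homomorphism $\Phi\colon G\to\Homeo_+(N)$. For $z\in N$ we abbreviate $\Phi(g)(z)$ to $gz$, and $\fix$ always denotes a fixed set in $N$. Since orientation is preserved, any subgroup $H\subset G$ preserves each component of $N\setminus\fix(H)$.

\begin{corollary}\label{minimal}
Let $B$ be a ball, and let $J\subset N\setminus\fix(G_B)$ be open, connected and $G_B$-invariant. Then every $G_B$-orbit in $J$ is dense in $J$.
\end{corollary}

\begin{proof}
Otherwise, remove the closure of a non-dense orbit from $J$. The endpoints in $J$ of the remaining intervals form a nonempty countable $G_B$-invariant set. By Proposition \ref{countable} these points lie in $\fix(G_B)$, a contradiction.
\end{proof}

\begin{proposition}\label{single}
For every $z\in N$, the locus $L(z)$ has at most one point.
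\end{proposition}

\begin{proof}
If not, there are disjoint balls $U$ and $V$ such that both $G_U$ and $G_V$ move $z$. Let $J$ be the component of $N\setminus\fix(G_V)$ containing $z$. As $G_U$ commutes with $G_V$, it permutes the countably many components of $N\setminus\fix(G_V)$, so it preserves $J$ by Proposition \ref{countable}. Its action on $J$ is nontrivial, hence faithful by simplicity. This action is in fact \emph{free}: an element of $G_U$ that fixes a point of $J$ fixes the $G_V$-orbit of that point, which is dense in $J$.

Choose disjoint balls $U_1,U_2\subset U$ and two elements $a,b\in G_{U_1}$ that do not commute. By freeness, Corollary \ref{minimal} applies to $G_{U_2}$ on $J$, so there are $c_k\in G_{U_2}$ with $c_kz\to az$. Since $a$ and the $c_k$ commute with $G_V$, we get $c_kw\to aw$ for every $w$ in the dense set $G_Vz$. The same then holds for every $w\in J$, because these maps preserve orientation and $w$ lies in arbitrarily short arcs with endpoints in $G_Vz$. As $b$ commutes with each $c_k$,
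$$abz=\lim c_kbz=\lim bc_kz=baz.$$
Freeness now gives $ab=ba$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{sec:proof}

Assume that $\Phi$ is nontrivial, so that the open set $N'=N\setminus\fix(G)$ is nonempty. By Observation \ref{obs} and Proposition \ref{single}, the locus of each $z\in N'$ is a single point $\pi(z)$. Observation \ref{obs} now reads
\begin{equation}\label{pi}
\pi(gz)=g(\pi(z)), \qquad\qquad \pi^{-1}(U)=N\setminus\fix(G_U)\quad\text{for open } U\subset M.
\end{equation}
So $\pi\colon N'\to M$ is equivariant and continuous. It is onto because $G$ is transitive on $M$.

\begin{lemma}\label{local}
We have $n=1$, and for every ball $B$, each component $I$ of $\pi^{-1}(B)$ is mapped homeomorphically onto $B$ by $\pi$.
\end{lemma}

\begin{proof}
By (\ref{pi}), the group $G_B$ preserves $I$. It is transitive on $B$, so $\pi(I)=B$.

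Suppose that two distinct points of $I$ have the same image $x$, and join them by a compact arc $K\subset I$. By (\ref{pi}), the group $G_{B\setminus\{x\}}$ fixes the endpoints of $K$. It therefore preserves $K$, and so also the compact set $\pi(K)\subset B\cong\R^n$. But its orbits in $B$ other than $\{x\}$ are the components of $B\setminus\{x\}$, which are unbounded in $\R^n$. Hence $\pi(K)=\{x\}$. Moving $K$ by elements of $G$, we find an arc in every fiber of $\pi$. This is absurd, since $N$ does not contain uncountably many disjoint arcs.

Thus $\pi\colon I\to B$ is a continuous bijection. In particular $I$ is noncompact, so it is an open interval. For $x\in B$, the group $G_{B\setminus\{x\}}$ fixes the point of $I$ above $x$ and preserves each of its two sides. So this group is not transitive on $B\setminus\{x\}$, which forces $n=1$. Finally, a continuous bijection between open intervals is a homeomorphism.
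\end{proof}

\boldhead{The diagonal form}
Let $J$ be a component of $N'$. We claim that $\pi\colon J\to M$ is a homeomorphism. If $M=\R$, this is Lemma \ref{local} with $B=M$.

If $M=\R/\Z$, the lemma says that $\pi\colon J\to M$ is a covering, so we may identify it with the projection $\R/d\Z\to\R/\Z$ for an integer $d\geq0$. If $d\neq1$, choose an integer $m\geq2$ dividing $d$. The rotation by $1/m$ acts on $J$ as one of its lifts, that is, as a translation by $k+1/m$ with $k\in\Z$. Its $m$th power is trivial, so $mk+1\in d\Z\subset m\Z$. This is false, so $d=1$.

Now let $J_i$ be the components of $N'$, and put $f_i=(\pi|_{J_i})^{-1}$. Each $J_i$ is $G$-invariant, so (\ref{pi}) gives $\Phi(g)=f_igf_i^{-1}$ on $J_i$, while $\Phi(g)$ is the identity off $N'$. This proves the first assertion of Theorem \ref{general}.

\boldhead{Smoothness of the embeddings}
The second assertion is the next lemma. As in \cite{Ta,Mat}, we spread differentiability around by homogeneity and then use a contraction. The series at the end is the classical one from the linearization of contractions.

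\begin{lemma}
If $\Phi(G)\subset\Diff^p(N)$ with $p\geq1$, then each $f=f_i$ is a $C^p$ embedding.
\end{lemma}

\begin{proof}
The $C^\infty$ elements $g\in G$ act transitively on $M$, and satisfy
\begin{equation}\label{conj}
f\circ g=\Phi(g)\circ f.
\end{equation}
Being locally monotone, $f$ is differentiable at some point by Lebesgue's theorem. By (\ref{conj}) it is differentiable everywhere, and
\begin{equation}\label{chain}
f'(g(x))\,g'(x)=\Phi(g)'(f(x))\,f'(x).
\end{equation}
The function $f'$ is nonzero somewhere, as $f$ is not constant. It is continuous somewhere by Baire's theorem, as it is a pointwise limit of continuous functions. By (\ref{chain}) it is nonzero and continuous everywhere. So $f$ is a $C^1$ embedding.

Suppose that $f$ is $C^k$, where $1\leq k<p$. Choose a $C^\infty$ element $g\in G$ with $g(x)=x/2$ for $|x|\leq1/4$. On that interval put
$$u(x)=\log|f'(x)|,\qquad v(x)=\log\big(2\,\Phi(g)'(f(x))\big).$$
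Then $v$ is $C^k$, and (\ref{chain}) says that $u(x/2)-u(x)=v(x)$. Since $u$ is continuous at $0$,
$$u(x)=u(0)-\sum_{j\geq0}v(2^{-j}x).$$
For $1\leq l\leq k$, the $l$th derivative of the $j$th term is bounded by $2^{-j}\sup|v^{(l)}|$. Hence $u$ is $C^k$. So $f$ is $C^{k+1}$ near $0$, and by (\ref{conj}) it is $C^{k+1}$ everywhere. By induction $f$ is $C^p$.
\end{proof}

This completes the proof of Theorem \ref{general}.

\begin{proof}[Proof of Theorem \ref{main}]
In a) we have $r\geq3>\dim(M)+1$, so Theorem \ref{general} applies to any nontrivial $\Phi$. The trivial homomorphism corresponds to the empty family of embeddings. In b) it may happen that $r=\dim(M)+1$. However, the restriction of $\Phi$ to $\Diff^\infty_c(M)$ is nontrivial, and Theorem \ref{general} with $r=\infty$ gives $\dim(M)=1$.
\end{proof}

\section{Remarks on supports and simplicity}\label{remarks}

\boldhead{Supports in the target}
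The definition in \cite{Mann} also asks that all the images $f_i(M)$ lie in one compact subset of $N$. This is automatic for $N=S^1$. For $N=\R$ it cannot be meant literally, since it would exclude the identity map of $\Diff^r_c(\R)$. What is true in Theorem \ref{main} is that the \emph{bounded} images, hence all but at most two, lie in one compact set. Indeed, take $g\neq\id$ and a compact interval containing the support of $\Phi(g)$. The images $f_i(M)$ are disjoint intervals that all meet this interval, so at most two of them are not contained in it.

\boldhead{The role of simplicity}
Theorem \ref{simple} is the one deep ingredient, and some input of this kind is unavoidable. A nonzero homomorphism $\Diff^r_c(\R)\to\R$, followed by a nontrivial compactly supported flow, would give an action that is not topologically diagonal. Any proof of Theorem \ref{main} must therefore exclude such homomorphisms. Our argument uses the hypothesis $r\neq\dim(M)+1$ only through Theorem \ref{simple}.

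\end{document}
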